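# Exact Error Exponents of Unrestricted Codes for Low-Rate DNA Storage

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we study how reliably one of $\exp(M^s)$ messages, $0<s<1$, can be stored in $M$ molecules of length $\beta\log M$ and recovered from $N$ reads through a discrete memoryless channel. We place no restriction on the code. We show that the optimal error probability is $M^{-N(e^*+o(1))}$ with
$$e^*=\min\Big\{1-s,\ \max_{0\le\rho\le1}\frac{\beta E_0(\rho)-\rho s}{1+\rho}\Big\},$$
where $E_0$ is Gallager's function, in three cases: for every channel when $s/\beta$ exceeds a threshold below capacity; for all $(s,\beta)$ on $q$-ary erasure channels with erasure probability at most $1/(q-1)$; and for all $(s,\beta)$ on symmetric substitution channels with sufficiently low noise. We also give a channel on which the formula is beaten, so some condition is necessary. The converse rests on a structure theorem for the outputs of memoryless channels, which may be of independent interest.

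## I. Introduction

A DNA storage system writes a message into an unordered pool of short molecules and recovers it from noisy reads of randomly sampled molecules. Much is known about how many bits such a pool can hold [2], and less about how reliably it can hold them. At constant rates, achievable error exponents were derived by Weinberger and Merhav [3] and by Weinberger [4]. Ling and Scarlett [1] then found the exact exponents of concatenated codes, which decode each read separately using a black-box inner code.

Ling and Scarlett also studied low rates, where much smaller error probabilities become possible. With $\exp(M^s)$ messages, an inner code of size $M^\alpha$, and no sequencing errors, they obtained the exponent $\min\{1-s,(\alpha-s)/2\}$ with respect to $N\log M$. With sequencing errors, they treated three idealized models of inner decoding failure, for $s>2-\alpha$ only. They left open both smaller values of $s$ and codes outside the concatenated class.

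In this paper, we address both questions for discrete memoryless sequencing channels. We give single-letter achievability and converse bounds for every such channel, and show that they match in the cases listed in the abstract. To our knowledge, these are the first exact exponents for unrestricted codes in the part of the low-rate regime where sequencing noise limits the reliability.

We do not settle every channel at every rate. Our noise threshold for substitution channels is small and is not made explicit, and we do not treat insertions or deletions.

Our work is complementary to studies of a variable number of reads [5], of achievable exponents for noiseless frequency-based channels [6], and of the number of bits storable in short noisy molecules [7], [8].

## II. Model and Definitions

### A. The DNA Storage Model

The message is uniform on $\{1,\dots,J\}$. Message $i$ is stored as a *pool*, meaning a multiset of $M$ molecules in $\mathcal X^L$, whose empirical distribution we denote by $Q_i$. The decoder receives $N$ independent reads with distribution $Q_iW^L$, where $W$ is a channel between finite alphabets $\mathcal X$ and $\mathcal Y$, with $|\mathcal X|\ge2$. We let $P_e^*(M)$ be the smallest average error probability over all encoders and decoders.

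Logarithms are natural, and $H_2$ is the binary entropy. For a channel $V$ and input distribution $P$, we write $V_x$ for a row, $PV$ for the output distribution, $I(P,V)$ for the mutual information, and $D(V\|W|P)=\sum_xP(x)D(V_x\|W_x)$. A distribution $Q$ conditioned on a set $S$ is written $Q_S$. The capacity of $W$ is $C$, and Gallager's function [13], [14] is
$$E_0(\rho)=\max_P\Big[-\log\sum_y\Big(\sum_xP(x)W_x(y)^{\frac1{1+\rho}}\Big)^{1+\rho}\Big]=\max_P\min_V\big[D(V\|W|P)+\rho I(P,V)\big].$$

### B. Scaling of Parameters

We fix $\beta>0$ and $s\in(0,1)$, ignore rounding, and let $M\to\infty$ with
$$L=\beta\log M,\qquad \log J=M^s=e^{LR},\qquad N\ge\log J .$$
Thus $R=s/\beta$. Linear and super-linear numbers of reads are both allowed, as are short molecules. Our goal is to find the limit of
$$\mathsf E_M=\frac1{NL}\log\frac1{P_e^*(M)} .$$
Multiplying by $\beta$ gives the exponent with respect to $N\log M$.

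### C. Statement of Main Results

Define
$$E_{\rm ach}(R)=\max_{0\le\rho\le1}\frac{E_0(\rho)-\rho R}{1+\rho}=\max_P\min_V\max\Big\{D(V\|W|P),\ \frac{D(V\|W|P)+I(P,V)-R}2\Big\}. \tag{1}$$
The two forms agree by the minimax theorem, since the objective is convex in $V$ and linear in $\rho/(1+\rho)$.

**Theorem 1.** *We have*
$$\lim_{M\to\infty}\mathsf E_M=\min\{1/\beta-R,\ E_{\rm ach}(R)\}$$
*in each of the following cases:*

- *(i) $W$ is any channel with $C>0$, and $R\ge R^*$, where $R^*<C$ depends only on $W$.*
- *(ii) $W$ is the $q$-ary erasure channel with erasure probability $p\le1/(q-1)$, and $R$ is arbitrary.*
- *(iii) $W$ is the $q$-ary symmetric channel with error probability $p\le p_0(q)$, where $p_0(q)>0$, and $R$ is arbitrary.*

The formula does not extend to all channels and rates.

**Theorem 2.** *Let $W$ be the quaternary erasure channel with $p=1/2$, and let $\beta\le4$. Then $\liminf\mathsf E_M>E_{\rm ach}(R)$ for all sufficiently small $R>0$.*

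Theorem 1 follows from general bounds involving the following quantity.

**Definition 3.** For channels $V,T$ from $\mathcal X$ to $\mathcal Y$, let $\chi_T(P)=I(P,T)-I(P,V)$, and let $\overline\chi_T$ be its upper concave envelope in $P$. Define
$$\Delta(V)=\sup_P\min_T\Big[D(T\|W|P)-\tfrac12I(P,T)+\overline\chi_T(P)\Big]. \tag{2}$$
Taking $P$ to be a point mass shows that $\Delta(V)\ge0$.

**Theorem 4.** *For every $W$, $\beta$ and $s$,*
$$\min\{1/\beta-R,E_{\rm ach}(R)\}\le\liminf\mathsf E_M\le\limsup\mathsf E_M\le\min\{1/\beta-R,E_{\rm con}(R)\},$$
*where*
$$E_{\rm con}(R)=\sup_P\inf_V\max\Big\{D(V\|W|P),\ \frac{D(V\|W|P)+I(P,V)+\Delta(V)-R}2\Big\}.$$

We prove Theorems 4, 1 and 2 in Sections III, IV and V, respectively.

### D. A Dictionary for Channel Outputs

Our main tool is the following result, which is proved in the Appendix.

**Theorem 5.** *For every $\epsilon>0$ there is a constant $c$ such that, for all large $L$, there is a set $\mathcal G$ of at most $\exp(L^c)$ distributions on $\mathcal Y^L$ with the following property. For every channel $V$ from $\mathcal X$ to $\mathcal Y$, and every distribution $Q$ supported on one type class of $\mathcal X^L$, there are a set $S$ with $Q(S)>0$ and a $G\in\mathcal G$ such that*
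$$D(Q_SV^L\|G)\le\epsilon L,\qquad \log\frac1{Q(S)}+I(Q_S,V^L)\le I(Q,V^L)+\epsilon L .$$

We call $S$ a *cluster* and $G$ its *name*. Describing an output distribution to this accuracy can take exponentially many bits in general, whereas a name takes polynomially many. For example, if $Q$ is uniform on a reliably decodable code, a single codeword is a cluster. If $Q$ is uniform on a random code above capacity, the whole code is a cluster.

### E. Comparison with Existing Work

For a noiseless channel, $E_0(\rho)=\rho\log|\mathcal X|$, and we recover the exponent of [1] with $\alpha=\beta\log|\mathcal X|$.

A similarly simple formula holds with noise. In cases (ii) and (iii), $E_0$ is concave, so $E_0(\rho)\le E_0(1)-(1-\rho)E_0'(1)$. If $\beta E_0'(1)\ge1$, it follows that the exponent with respect to $N\log M$ is
$$\min\Big\{1-s,\ \frac{\beta E_0(1)-s}2\Big\}.$$
The inner rate of [1] is thus replaced by the *cutoff rate* $E_0(1)$. For the symmetric channel, this applies whenever $\beta\log q>1$ and $p$ is small enough, and $E_0(1)=\log q-2\log(\sqrt{1-p}+\sqrt{(q-1)p})$.

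Since $J$ is doubly exponential in $L$, our problem is related to identification via channels. Our achievability proof adapts the analysis of random subsets due to Ahlswede and Dueck [9]. The choice $V=W$ in our converse gives $(C-R)^+/2$, the analog of their converse bound. Converses that count descriptions of output distributions go back to Han and Verdú [10]. Theorem 5 is in the spirit of the decompositions of Eldan [11] and Austin [12]. Their components are weakly correlated or close to product measures, whereas ours may be strongly correlated.

### F. Discussion of the Proof

The best random pools contain $e^{L(R+E)}$ distinct molecules, where $E$ is the exponent. With fewer, the pigeonhole principle forces two pools to share more than a fraction $e^{-LE}$ of their molecules. With more, reads that experience an atypically noisy channel $V$ reveal too little about the pool.

The difficulty in the converse is that these two arguments count different things. The first counts molecules that $W$ distinguishes, and the second counts molecules that $V$ distinguishes. A code can try to evade both by using groups of similar molecules, and Theorem 2 shows that this sometimes works. Theorem 5 lets us apply the pigeonhole principle to names of clusters instead of to molecules. The quantity $\Delta(V)$ bounds what a code can gain inside a cluster.

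## III. Proof of Theorem 4

For distributions $\Phi,\Phi'$ on $\mathcal Y^L$, define the overlap $\omega(\Phi,\Phi')=\sum_y\min\{\Phi(y),\Phi'(y)\}$ and the Bhattacharyya coefficient $\mathrm{BC}(\Phi,\Phi')=\sum_y\sqrt{\Phi(y)\Phi'(y)}$. We write $\Phi_i=Q_iW^L$.

### A. Converse Bound

*1) Reduction to a single read.* Suppose that every set of $J/2$ messages contains two with $\omega(\Phi_i,\Phi_j)\ge\lambda$. As in [1], we can greedily extract $J/4$ disjoint such pairs. The two conditional error probabilities in each pair sum to at least $\lambda^N$, so the error probability is at least $\lambda^N/4$.

Among any $J/2$ pools, two have $k=\lfloor\log(J/4)/(L\log|\mathcal X|)\rfloor$ molecules in common, counted with multiplicity. This pigeonhole argument, also from [1], allows $\lambda=k/M$ and gives the bound $1/\beta-R$.

Now fix $\epsilon>0$ and put $E=E_{\rm con}(R)+\epsilon$, which is finite since $\Delta(W)=0$. It remains to show that $\lambda=e^{-L(E+7\epsilon)}$ is allowed for large $L$.

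*2) Two auxiliary lemmas.*

**Lemma 6.** *Let $m$ be uniform on a set of $J'$ indices, and let $X\sim Q_m$ have marginal $\mu$. Let $F$ be a random variable that determines $X$ and takes values in a finite set $\mathcal F$. Let $m'$ be a conditionally independent copy of $m$ given $F$. Then $\mathbb P(m=m')\le|\mathcal F|/J'$. Moreover, for large $L$, if $Y$ is the output of any channel $\mathbf T$ from $\mathcal X^L$ to $\mathcal Y^L$ with input $X$, then*
$$\mathbb E\,\omega(\Phi_m,\Phi_{m'})\ge L^{-2}\exp\Big(-D(\mathbf T\|W^L|\mu)-\min\big\{I(m;Y),\tfrac12I(X;Y)\big\}\Big)-e^{-L^2/2}.$$

*Proof.* The first claim follows from $\mathbb P(m=m')=\frac1{J'}\sum_{f,i}\mathbb P(f|i)\mathbb P(i|f)$.

Let $\zeta,\zeta'\in[0,1]$ be i.i.d. Split the integral $\mathbb E\sqrt\zeta=\int_0^1\mathbb P(\zeta>t)\frac{dt}{2\sqrt t}$ at $e^{-L^2}$, and apply Cauchy–Schwarz to the upper part. This gives
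$$(\mathbb E\sqrt\zeta)^2\le2e^{-L^2}+L^2\,\mathbb E\min\{\zeta,\zeta'\}.$$
We apply this to $\zeta=\Phi_m(y)$ given $F$, and sum over $y$. It then suffices to lower bound $\mathbb E\|u_F\|_2^2$, where $u_F=\mathbb E[\sqrt{\Phi_m}\mid F]$.

For any distribution $g$ determined by $F$, Cauchy–Schwarz gives $\mathbb E\|u_F\|_2^2\ge(\mathbb E\,\mathrm{BC}(\Phi_m,g))^2$. For any random distribution $\sigma$, Jensen's inequality then gives
$$-\log\mathbb E\|u_F\|_2^2\le\mathbb E\big[D(\sigma\|\Phi_m)+D(\sigma\|g)\big].$$
Let $d=\mathbb E\,D(Q_m\mathbf T\|\Phi_m)$, which is at most $D(\mathbf T\|W^L|\mu)$. The choice $(g,\sigma)=(\mu\mathbf T,Q_m\mathbf T)$ makes the right-hand side $d+I(m;Y)$. The choice $g=\sigma=\mathbf T_X$ makes it $d+I(X;Y|m)$. These two informations sum to $I(X;Y)$, which proves the claim. ∎

**Lemma 7.** *For every $V$ and every distribution $\mu$ on $\mathcal X^L$, there is a channel $\mathbf T$ with*
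$$D(\mathbf T\|W^L|\mu)+\tfrac12I(\mu,\mathbf T)\le I(\mu,V^L)+L\Delta(V).$$

*Proof.* Let $X\sim\mu$. Generate $Y_1,\dots,Y_L$ in order, passing $X_j$ through a channel $T_j$ that attains the minimum in (2) at the posterior $P_j=P_{X_j|Y^{j-1}}$. This defines $\mathbf T$, and the chain rule gives
$$D(\mathbf T\|W^L|\mu)=\sum_j\mathbb E\,D(T_j\|W|P_j),\qquad I(X;Y)=\sum_j\mathbb E\,I(P_j,T_j).$$
Let $Z$ be the output of $V^L$, conditionally independent of $Y$ given $X$. Telescoping $I(X;Y^j,Z_{j+1}^L)$, as in the Csiszár sum identity [14], gives
$$I(X;Y)-I(X;Z)=\sum_j\mathbb E\,\chi_{T_j}\big(P_{X_j|Y^{j-1},Z_{j+1}^L}\big)\le\sum_j\mathbb E\,\overline\chi_{T_j}(P_j).$$
The lemma follows by writing $\frac12I(X;Y)-I(X;Z)=-\frac12I(X;Y)+[I(X;Y)-I(X;Z)]$ and using (2). ∎

*3) Splitting the pools into clusters.* Consider any $J/2$ messages. Each $Q_i$ gives mass at least $(L+1)^{-|\mathcal X|}$ to some type class. Keep the messages with the most common such type $P$, and condition their $Q_i$ on that class. This costs polynomial factors in the number of messages and in the overlap.

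Choose $V$ such that
$$D(V\|W|P)\le E,\qquad D(V\|W|P)+I(P,V)+\Delta(V)-R\le2E, \tag{3}$$
and set $I_0=R+E-\Delta(V)$.

For each $i$, start with $\Omega_i=\operatorname{supp}Q_i$. While $Q_i(\Omega_i)>1/2$ and $I((Q_i)_{\Omega_i},V^L)\le LI_0$, apply Theorem 5 to $(Q_i)_{\Omega_i}$ and remove the resulting cluster from $\Omega_i$. Every removed cluster satisfies
$$\log\frac1{Q_i(S)}+I((Q_i)_S,V^L)\le L(I_0+\epsilon)+\log2 . \tag{4}$$
The procedure ends in one of the two cases below, and we keep the messages in the more common case.

*4) Completing the converse proof.*

*Case 1: $Q_i(\Omega_i)>1/2$ and $I((Q_i)_{\Omega_i},V^L)>LI_0$.* Apply Lemma 6 to the distributions $(Q_i)_{\Omega_i}$, with $F=X$ and $\mathbf T=V^L$. We have
$$I(m;Y)=I(X;Y)-I(X;Y|m)\le L(I(P,V)-I_0).$$
By (3), the exponent in Lemma 6 is at most $LE$. The mean overlap is therefore at least $e^{-L(E+\epsilon)}$.

*Case 2: the clusters have total mass at least $1/2$.* Call $\lceil-\log Q_i(S)\rceil$ the level of a cluster $S$. By (4) there are $O(L)$ levels, so for each $i$ the clusters of some level carry mass at least $1/O(L)$. Keep the messages with the most common such level $\ell$. Each has at least
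$$k=\big\lceil e^{\min\{\ell,LR\}-\epsilon L}\big\rceil$$
clusters of level $\ell$. Select $k$ of them, and let $Q_{i,1},\dots,Q_{i,k}$ be the corresponding conditional distributions.

The list of their names takes at most $\exp(kL^c)=J^{o(1)}$ values. Hence $J^{1-o(1)}$ messages share one list $(G_1,\dots,G_k)$. Let $m$ be uniform on these messages. Given $m$, draw $X^{(a)}\sim Q_{m,a}$ independently, and put $F=(X^{(1)},\dots,X^{(k)})$.

Fix $a$, and let $Z$ be the output of $V^L$ with input $X^{(a)}$. The shared name gives
$$I(m;Z)\le\mathbb E\,D(Q_{m,a}V^L\|G_a)\le\epsilon L .$$
Together with (4), this gives $I(X^{(a)};Z)\le L(I_0+3\epsilon)-\ell$. We can now apply Lemma 6 to the distributions $Q_{m,a}$ in two ways:

- With $\mathbf T=V^L$, the exponent is at most $L(E+\epsilon)$.
- With $\mathbf T$ from Lemma 7, it is at most $L(I_0+\Delta(V)+3\epsilon)-\ell=L(E+3\epsilon)-(\ell-LR)$.

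The smaller of these is at most $L(E+3\epsilon)-(\ell-LR)^+$. The clusters are disjoint, so $\Phi_i\ge e^{-\ell}\sum_aQ_{i,a}W^L$. Since $ke^{-\ell}\ge e^{-(\ell-LR)^+-\epsilon L}$, we obtain
$$\mathbb E\,\omega(\Phi_m,\Phi_{m'})\ge e^{-\ell}\sum_{a=1}^k\mathbb E\,\omega(Q_{m,a}W^L,Q_{m',a}W^L)\ge e^{-L(E+5\epsilon)}.$$

In both cases $|\mathcal F|=J^{o(1)}$, so $\mathbb P(m=m')\le J^{-1+o(1)}$ is doubly exponentially small. Some pair of distinct messages therefore has overlap at least $e^{-L(E+6\epsilon)}$. Undoing the conditioning on the type completes the converse.

### B. Achievability Bound

Fix $0<E<\min\{1/\beta-R,E_{\rm ach}(R)\}$; if there is no such $E$, the claim is trivial. Let $K=e^{L(R+E)}\le M$. By (1) and continuity, for large $L$ there is a type $P$ with
$$D(V\|W|P)+(I(P,V)-R-E)^+\ge E\quad\text{for all }V. \tag{5}$$
For each message, draw $K$ molecules independently and uniformly from the type class of $P$. Repeat them as evenly as possible to fill the pool. Each draw then has weight at most $2/K$, so at the cost of a factor of 2 in $\mathrm{BC}$ we may take the weights to be equal.

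Write $\Phi_i=\sum_V\Phi_{i,V}$ according to the conditional type $V$ of the read given the molecule. The measure $\Phi_{i,V}$ has total mass $w_V\le e^{-LD(V\|W|P)}$. Its support $U_{i,V}$ is a union of at most $K$ conditional type classes. It therefore occupies a fraction at most $\mathrm{poly}(L)e^{-L(I(P,V)-R-E)^+}$ of its output type class.

Given pool $j\ne i$, the quantity $K\Phi_{i,V}(U_{j,V'})/w_V$ is a sum of $K$ i.i.d. variables in $[0,1]$. Their mean is at most the fraction occupied by $U_{j,V'}$. By the Chernoff bound, such a sum exceeds twice its mean plus $3\log J$ with probability at most $J^{-3}$. A union bound yields a code in which, for all $i\ne j$ and all $V,V'$,
$$\Phi_{i,V}(U_{j,V'})\le w_Vb_{V'},\qquad b_{V'}=\mathrm{poly}(L)\big(e^{-L(I(P,V')-R-E)^+}+e^{-LE}\big).$$
By (5), $w_Vb_V\le\mathrm{poly}(L)e^{-LE}$. Subadditivity of the square root and Cauchy–Schwarz now give
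$$\mathrm{BC}(\Phi_i,\Phi_j)\le\sum_{V,V'}\sqrt{\Phi_{i,V}(U_{j,V'})\,\Phi_{j,V'}(U_{i,V})}\le\mathrm{poly}(L)e^{-LE}.$$
Maximum-likelihood decoding has error probability at most $J\max_{i\ne j}\mathrm{BC}(\Phi_i,\Phi_j)^N$. Since $J\le e^N$, we conclude that $\liminf\mathsf E_M\ge E$. ∎

## IV. Proof of Theorem 1

By Theorem 4, it suffices to show that $E_{\rm con}(R)\le E_{\rm ach}(R)$. Taking $T=W$ in (2), and using the concavity of $I(\cdot,W)$, gives
$$I(P,V)\ge\tfrac12I(P,W)\ \text{ for all }P\quad\Longrightarrow\quad\Delta(V)=0 . \tag{6}$$

### A. General Channels

Merging identical rows of $W$ changes neither $P_e^*$ nor $E_0$, so we assume that the rows are distinct. Let $\mathcal V$ be the compact convex set of channels with $e^{-\gamma}W\le V\le e^\gamma W$ entrywise.

*Step 1: for small $\gamma$, $\Delta$ vanishes on $\mathcal V$.* Let $\psi(u,v)=u\log(u/v)-u+v\ge0$. Then $I(P,W)$ is the minimum of $\sum_{x,y}P(x)\psi(W_x(y),g(y))$ over non-negative vectors $g$. Let $x_0$ be a most likely input, and let $r=1-P(x_0)$. Write $W_x(y)=\kappa_x(y)V_x(y)$ with $\kappa_x(y)\in[e^{-\gamma},e^\gamma]$, and choose $g=\kappa_{x_0}\cdot PV$. In the identity
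$$\psi(\kappa u,\kappa'v)=\kappa\psi(u,v)+\kappa u\log(\kappa/\kappa')+(\kappa'-\kappa)v,$$
the last two terms vanish for $x=x_0$. Hence $I(P,W)\le e^\gamma I(P,V)+O(\gamma r)$. Since the rows are distinct, Pinsker's inequality gives $r=O(I(P,W))$. Thus (6) applies when $\gamma$ is small.

Fix such a $\gamma$, and define $\tilde E_0(\rho)=\max_P\min_{V\in\mathcal V}[D(V\|W|P)+\rho I(P,V)]\le\rho C$. As in (1),
$$E_{\rm con}(R)\le\max_{0\le\rho\le1}\frac{\tilde E_0(\rho)-\rho R}{1+\rho}. \tag{7}$$

*Step 2: $\tilde E_0=E_0$ on some interval $[0,\rho^*]$ with $\rho^*>0$.* Gallager's optimality conditions [13, Thm. 5.6.5] provide an output distribution $g$ such that
$$z_x:=\sum_yW_x(y)^{\frac1{1+\rho}}g(y)^{\frac\rho{1+\rho}}\ge e^{-E_0(\rho)/(1+\rho)}\quad\text{for all }x.$$
Put $V_x=W_x^{1/(1+\rho)}g^{\rho/(1+\rho)}/z_x$. Then $D(V_x\|W_x)+\rho D(V_x\|g)\le E_0(\rho)$ for all $x$, so it suffices to show that $V\in\mathcal V$. As $\rho\to0$ we have $z_x\to1$, which forces $g(y)^{\rho/(1+\rho)}\to1$ whenever $W_x(y)>0$. Hence $V\in\mathcal V$ for small $\rho$.

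*Step 3: the remaining values of $\rho$.* Let $R^*=E_0(\rho^*)/\rho^*\le C$. Since $\tilde E_0(\rho)/\rho$ is non-increasing, the terms of (7) with $\rho>\rho^*$ are non-positive when $R\ge R^*$. This proves (i) if $R^*<C$.

Otherwise, some $P$ satisfies $D(V\|W|P)+\rho^*I(P,V)\ge\rho^*C$ for all $V$. Take $V=(1-\theta)W+\theta V'$ with $D(V'\|W|P)<\infty$, and let $\theta\to0$. The divergence is $O(\theta^2)$ and $I(P,\cdot)$ is convex, so $I(P,V')\ge C$. Thus $E_0(\rho)\ge\rho C\ge\tilde E_0(\rho)$ for every $\rho$, and the bounds match at all rates. ∎

### B. Erasure Channels

We start with a reduction that applies to both (ii) and (iii). Take $P$ uniform in (1). By convexity and symmetry, there is a minimizing $V$ of the same form as $W$, with some parameter $\delta$ in place of $p$. By convexity again, we may take $\delta\in[p,\delta_1]$, where $\delta_1$ minimizes $D(V\|W|P)+I(P,V)$.

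For this $V$, the divergence does not depend on $P$, and the uniform $P$ maximizes the information. It therefore suffices to show that $\Delta(V)=0$. Decreasing $\delta$ increases $I(\cdot,V)$ and so cannot increase $\Delta(V)$. Hence we need only consider $\delta=\delta_1$.

For the erasure channel, $I(P,V)=(1-\delta)H(P)$ and
$$1-\delta_1=\frac{1-p}{1+(q-1)p}\ge\frac{1-p}2 .$$
Thus (6) applies. ∎

### C. Symmetric Channels

All asymptotic notation here is as $p\to0$, uniformly in $P$. Let $e^{2a}$ be the ratio of the diagonal to the off-diagonal entries of $W$, so that $a\sim\frac12\log\frac1p$. At $\delta=\delta_1$ the corresponding ratio for $V$ is $e^a$, so $\delta_1=\Theta(\sqrt p)$.

Fix a symbol $0$, let $f=p^{0.4}$, and define $T_x=(1-f)W_x+fW_0$. Write $r=1-P(0)$. For each channel $A\in\{W,V,T\}$,
$$I(P,A)=r\,d_A-D_A(P),\qquad\text{where } d_A=D(A_x\|A_0)\ \ (x\ne0),\quad D_A(P)=D(PA\|A_0).$$
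Direct calculation gives $d_W=2a-O(ap)$ and $d_V=a-O(a\sqrt p)$. For $x\ne0$, it also gives
$$d_T=2a(1-f)-H_2(f)+O(ap),\qquad D(T_x\|W_x)=2af-H_2(f)+O(ap).$$

Let $\kappa=1-A_0(0)$, which equals $p$ for $W$ and $T$, and $\delta_1$ for $V$. For $y\ne0$ we have $A_0(y)=\kappa/(q-1)$ and $PA(y)-A_0(y)=(1-O(f))P(y)$. Summing $\psi(PA(y),A_0(y))$ over $y$ yields
$$\Omega(\min\{r^2/\kappa,r\})\le D_A(P)\le O(r^2/\kappa),\qquad D_A(P)=r\log(1+r/\kappa)+O(r).$$
These estimates have two consequences:

- (a) If $0<r\le p^{0.6}$, then $D_V=o(\min\{D_W,D_T\})$.
- (b) If $r\ge p^{0.6}$, then $D_W-2D_V\ge r\big(\log\frac1{p^{0.4}+r}-O(1)\big)$ and $D_T-D_V\ge r\big(0.4\log\frac1p-O(1)\big)$.

In particular, $D_T\ge D_V$ for every $P$ when $p$ is small. Thus $\chi_T$ lies below the linear function $r(d_T-d_V)$, and so does $\overline\chi_T$.

We now show that the minimum in (2) is non-positive for each $P$. By symmetry, we may assume that $0$ is a most likely symbol.

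*Case 1: $r\le p^{1.45}$.* With the channel $T$ above, the bracket in (2) is at most
$$r\big(D(T_x\|W_x)+\tfrac12d_T-d_V\big)+\tfrac12D_T(P)=r\big(af-\tfrac32H_2(f)+O(p^{0.45})\big).$$
This is non-positive, because $H_2(f)\ge(0.8-o(1))af$.

*Case 2: $r\ge p^{1.45}$.* We use $W$ in place of $T$. Since $V$ is a degraded version of $W$, the function $\chi_W$ is concave, and the bracket equals $\frac12I(P,W)-I(P,V)$. We therefore need $D_W-2D_V$ to be at least $r(d_W-2d_V)$, which is $O(ra\sqrt p)$.

For $r\le p^{0.6}$, this follows from (a) and $D_W=\Omega(rp^{0.45})$. For $p^{0.6}\le r\le r_1$, where $r_1$ is a small constant, it follows from (b). For $r\ge r_1$, both $I(P,W)$ and $I(P,V)$ converge uniformly to $H(P)$, which is bounded away from zero. ∎

*An explicit example.* For the binary symmetric channel, (6) applies at any noise level provided that $d_V\ge d_W/2$. Indeed,
$$-\partial_r^2I(P,V)=\Big[r(1-r)+\frac{\delta(1-\delta)}{(1-2\delta)^2}\Big]^{-1},$$
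so the derivative of $I(P,V)-\frac12I(P,W)$ is unimodal on $[0,\frac12]$. It is non-negative at both endpoints, and hence throughout. For $p=0.01$, where $C\approx0.637$, we may take $\delta=0.068$. The bounds of Theorem 4 then match for $R\ge0.371$, and differ by less than $0.004$ at every rate.

## V. Suboptimality of Random Pools: Proof of Theorem 2

Let $d(u)=\log2-H_2(u)$ and $E^\circ=\frac12\log\frac85\approx0.235$. The function $d(u)+2u\log2$ has minimum $2E^\circ$, attained only at $u=1/5$, and $d(1/5)<E^\circ$. Taking $V$ to have erasure probability $4/5$ in (1) gives $E_{\rm ach}(R)\le E^\circ$.

Let $E_2=0.143$ and $E_1=E^\circ-E_2+\epsilon$. View a molecule as a pair of binary strings. For each message and each $k\in\{1,2\}$, draw $e^{L(R+E_k)}$ uniform binary strings. The pool is the Cartesian product of the two lists, with repetition. It fits in $M$ molecules when $R$ and $\epsilon$ are small.

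Given a set of $uL$ unerased positions, the Bhattacharyya coefficient of two pools factors over $k$. We bound each factor by the Chernoff argument of Section III-B, with a further union bound over the $2^L$ sets of positions. This achieves the exponent
$$\min_{0\le u\le1}\Big[d(u)+\sum_{k=1}^2\min\big\{E_k,(u\log2-R-E_k)^+\big\}\Big].$$
By continuity, it suffices to show that this exceeds $E^\circ$ at $R=0$.

We have $d(u)+u\log2\ge\log\frac43>2E_k$ for both $k$. Hence, if either inner minimum equals $E_k$, the bracket is at least $E_1+E_2>E^\circ$. Otherwise, it is at least
$$d(u)+2u\log2+(E_2-u\log2)^+-E^\circ-\epsilon .$$
Since $E_2>\frac15\log2$, the minimum over $u$ of the first three terms is strictly above $2E^\circ$. Choosing $\epsilon$ small completes the proof. ∎

## VI. Conclusion

We have determined the low-rate error exponent of DNA storage over all codes, above a threshold rate for every discrete memoryless channel, and at all rates for a range of erasure and substitution channels. Randomly chosen pools are optimal in these cases, but structured pools can do better on noisier channels. Finding the exponent for those channels remains open, as does the treatment of insertions and deletions.

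## Appendix: Proof of Theorem 5 (Dictionary)

We add a little Gaussian noise to the channel output and replace the resulting density by a smooth one. We then run a reversible Markov chain for boundedly many steps. Its law has a short description, and we show that this law identifies a cluster. Notation introduced here is local to the Appendix.

### A. Preliminaries

Let $n=L|\mathcal Y|$, and identify each sequence in $\mathcal Y^L$ with its indicator vector in $\mathbb R^n$. Let $(X,Z)\sim Q\times V^L$, let $B$ be standard Gaussian, and let $\gamma_t$ be the law of $\sqrt tB$. Let $\nu_t$ be the density of $Z+\sqrt tB$, and let $\nu_{t,x}$ be its density given $X=x$. We write $h$ for differential entropy, $\mathcal J(\mu)=\mathbb E_\mu|\nabla\log\mu|^2$ for Fisher information, and $\mathsf W$ for the quadratic Wasserstein distance.

Fix $t_0\in(0,\frac12]$ and let $t\in[t_0,2t_0]$. The Gaussian mixture form of $\nu_t$ shows that $\log\nu_t(y)+|y|^2/2t$ is convex, and that
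$$|\nabla\log\nu_t(y)|\le(|y|+\sqrt n)/t_0,\qquad|\log\nu_t(y)|=O(n+|y|^2),\qquad\mathcal J(\nu_t)\le n/t_0 . \tag{8}$$
No constant below depends on $n$, $Q$, $V$ or $t$. We use three known facts.

- **(F1)** [15] If $\mu$ has finite entropy and second moment, then $u\mapsto h(\mu*\gamma_u)$ is concave, with derivative $\frac12\mathcal J(\mu*\gamma_u)\le\frac12\mathcal J(\mu)$.
- **(F2)** By [16] and tensorization, each $\nu_{t,x}$ satisfies a logarithmic Sobolev inequality with a constant $\alpha=\alpha(t_0,|\mathcal Y|)\in(0,1]$. By [17] and the proof of [18, Thm. 3], respectively, it follows that for all $\mu$ and $\tau>0$,
$$\mathsf W^2(\mu,\nu_{t,x})\le\frac2\alpha D(\mu\|\nu_{t,x}),\qquad D(\mu*\gamma_\tau\|\nu_{t+\tau,x})\le\frac{D(\mu\|\nu_{t,x})}{1+\alpha\tau}.$$
- **(F3)** [19, Thm. 1] Let $f$ be $a$-strongly convex with $b$-Lipschitz gradient, and let $\sigma\propto e^{-f}$. Let $\mu_j$ be the law after $j$ steps of $y\leftarrow y-u\nabla f(y)+\sqrt{2u}B$, with fresh noise at each step and $u\le2/(a+b)$. Then $\mathsf W(\mu_j,\sigma)\le(1-au)^j\mathsf W(\mu_0,\sigma)+1.65(b/a)\sqrt{un}$.

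We call a density $\pi$ *$K$-smooth* if $\nabla\log\pi$ is $K$-Lipschitz and $\mathbb E_\pi|y|^2\le Kn$.

### B. Smoothing the Density

**Lemma 8.** *Let $\nu=\nu_t$, and let $w$ satisfy $|w(y)|\le c_1(n+|y|^2)$ and $|\nabla w(y)|\le c_1(\sqrt n+|y|)$. For every $\epsilon>0$ there is $K=K(t_0,c_1,\epsilon)$ such that, for large $n$, some $K$-smooth $\pi$ satisfies*
$$\mathbb E_\pi w+\mathcal J(\pi)\le\mathbb E_\nu w+\mathcal J(\nu)+\epsilon n .$$

*Proof.* We use a variant of Lasry–Lions regularization [20]. Put $f=w+|\nabla\log\nu|^2$ and
$$\mathcal A=\{a:\ |a|\le3\sqrt n,\ f(a)\le\mathbb E_\nu f+\epsilon n/2\}.$$
We have $|f|=O(n)$ on the ball of radius $3\sqrt n$, and the complement of this ball contributes $o(1)$ to $\mathbb E_\nu|f-\mathbb E_\nu f|$. Hence $\nu(\mathcal A)$ is at least a positive constant.

For $a\in\mathcal A$, define the affine function
$$l_a(y)=\log\nu(a)+\langle\nabla\log\nu(a),y-a\rangle+(|y|^2-|y-a|^2)/t .$$
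Its slope has norm at most $b=10\sqrt n/t_0$. Convexity of $\log\nu+|y|^2/2t$ gives
$$l_a(y)\le\log\nu(y)+|y|^2/t-|y-a|^2/2t, \tag{9}$$
with equality at $y=a$.

Let $\phi=\max_{a\in\mathcal A}l_a$, and let $\phi_\eta(y)=\min_z[\phi(z)+|y-z|^2/2\eta]$ be its Moreau envelope. Then $\nabla\phi_\eta$ is $1/\eta$-Lipschitz and $\phi-\eta b^2/2\le\phi_\eta\le\phi$. Define
$$U=|y|^2/t-\phi_\eta,\qquad\pi\propto e^{-U},\qquad\Gamma=U+\log\nu .$$
By (9), $\Gamma\ge0$ everywhere and $\Gamma\le\eta b^2/2$ on $\mathcal A$. Since $D(\pi\|\nu)\ge0$, for large $n$ we have
$$\mathbb E_\pi\Gamma\le-\log\mathbb E_\nu e^{-\Gamma}\le\eta b^2 .$$

Fix $y$, and let $z$ attain the minimum defining $\phi_\eta(y)$. Then $|y-z|\le\eta b$, and $\nabla\phi_\eta(y)$ is a convex combination of the slopes of those $l_a$ with $l_a(z)=\phi(z)$. By convexity of the norm, one such $a$ satisfies
$$|\nabla U(y)|\le|\nabla\log\nu(a)|+2|y-a|/t .$$
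This $a$ also satisfies $l_a(y)\ge\phi(y)-2\eta b^2$. Hence (9) gives $|y-a|\le\sigma(y)$, where $\sigma^2=2t(\Gamma+2\eta b^2)$. It follows that
$$w(y)+|\nabla U(y)|^2\le\mathbb E_\nu f+\epsilon n/2+O\big(\sqrt n\,\sigma(y)+\sigma(y)^2\big),\qquad|y|\le3\sqrt n+\sigma(y).$$
Since $\mathbb E_\pi\sigma^2=O(\eta n)$, the lemma follows by taking $\eta$ to be a small constant. ∎

### C. Decomposing a Smooth Density

**Lemma 9.** *For all $K,\tau,\epsilon>0$ there is a constant $c$ such that, for large $n$, some set $\mathcal H$ of at most $\exp(n^c)$ distributions on $\mathbb R^n$ has the following property. Every $K$-smooth $\pi$ is a mixture $\mathbb E\,\pi_F$ with*
$$\mathbb E\big[h(\pi_F*\gamma_\tau)-h(\pi_F)\big]\le\frac\tau2\big(\mathcal J(\pi)+\epsilon n\big),\qquad\mathbb E\min\{n,\mathsf W^2(\pi_F,\mathcal H)\}\le\epsilon n .$$

*Proof.* Let $\xi=\min\{\tau,1/(2K)\}$. We run the proximal sampler of Lee, Shen and Tian [21] in stationarity. Start with $Y_0\sim\pi$, and obtain $Y_k^+$ from $Y_k$ by adding noise with law $\gamma_\xi$. Given $Y_k^+=v$, draw $Y_{k+1}$ from the posterior $\pi^v\propto\pi(y)e^{-|y-v|^2/2\xi}$.

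Put $F=Y_0^+$. By data processing,
$$\tfrac n2\log(1+K/\xi)\ge I(F;Y_1)\ge I(F;Y_1^+)\ge I(F;Y_2)\ge\dots\ge0 .$$
Hence some $k\ge1$, bounded by a constant, has $I(F;Y_k)-I(F;Y_k^+)\le\epsilon\xi n/2$. Let $\pi_F$ be the law of $Y_k$ given $F$. By (F1),
$$h(Y_k^+|F)-h(Y_k|F)\le h(\pi*\gamma_\xi)-h(\pi)+\epsilon\xi n/2\le\tfrac\xi2(\mathcal J(\pi)+\epsilon n).$$
Concavity extends this from $\xi$ to $\tau$, proving the first inequality.

Next, we approximate $\pi_F$ by a Lipschitz image of a Gaussian. The function $-\log\pi^v$ is $\frac1{2\xi}$-strongly convex with $\frac3{2\xi}$-Lipschitz gradient. Run $j$ steps of the iteration in (F3), starting at $v$, with step size $\theta\xi$ and $\theta\le1$. Over $v\sim\pi*\gamma_\xi$, the root-mean-square $\mathsf W$-distance to $\pi^v$ is at most
$$\big((1-\theta/2)^j+5\sqrt\theta\big)\sqrt{\xi n}. \tag{10}$$
Two runs from $v$ and $v'$ with the same noise stay within $2|v-v'|$ of each other. This is because one step maps a distance $d$ to at most $(1-\theta/2)d+\theta|v-v'|$.

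Replace each of the $k$ posterior draws by this procedure. Couple the new chain to the exact one using the same added noise, and couple each exact draw optimally to the run started at the exact $v$. At each draw, the existing root-mean-square error at most doubles and then grows by at most (10). We choose $\theta$ small and then $j$ large. The output is $\Psi_F(B')$, where $B'$ is standard Gaussian in $O(n)$ dimensions and is independent of $F$, the map $\Psi_F$ is $O(1)$-Lipschitz, and $\mathbb E|\Psi_F(B')-Y_k|^2\le\epsilon n/16$.

Finally, we count such maps. The Jacobian of $\Psi_F$ has rank at most $n$, so its Hermite components $\Psi_F^{(d)}$ satisfy
$$\sum_dd\,\|\Psi_F^{(d)}\|_{L^2}^2=\mathbb E_{B'}\|\nabla\Psi_F\|_{\rm HS}^2=O(n).$$
Truncating at a constant degree therefore costs at most $\epsilon n/16$ in squared $L^2$ error. The truncation lies in a fixed linear space of dimension $n^{O(1)}$. By Markov's inequality, it has norm $O(\sqrt n)$ except with probability $\epsilon/4$. The corresponding ball has a $\sqrt{\epsilon n/16}$-net of size $\exp(n^{O(1)})$. We take $\mathcal H$ to be the laws of $\Psi(B')$ for $\Psi$ in this net. ∎

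### D. Completing the Proof

Let $\epsilon\le1/4$. Choose $t_0$ such that $\theta=12t_0|\mathcal Y|$ satisfies $\theta\le\frac12$ and $H_2(\theta)+\theta\log|\mathcal Y|\le\epsilon$. Let $\Lambda>2$ be a large constant depending only on $(\epsilon,t_0,|\mathcal Y|)$, and let $\tau=t_0/\lceil\Lambda/(\epsilon t_0)\rceil$. By (8) and pigeonholing, there is $t\in[t_0,2t_0-\tau]$ with
$$\mathcal J(\nu_t)-\mathcal J(\nu_{t+\tau})\le\epsilon n/\Lambda .$$
Write $\nu=\nu_t$.

*1) Selecting a component.* Define
$$\delta(\mu)=\frac2\tau\big[D(\mu\|\nu)-D(\mu*\gamma_\tau\|\nu_{t+\tau})\big]\ge0,$$
$$w(y)=-\frac{\log\nu(y)}\Lambda+\frac2\tau\big[\mathbb E\log\nu_{t+\tau}(y+\sqrt\tau B)-\log\nu(y)\big].$$
These are related by
$$\frac1\Lambda\mathbb E_\mu[-\log\nu]+\delta(\mu)=\mathbb E_\mu w+\frac2\tau\big[h(\mu*\gamma_\tau)-h(\mu)\big]. \tag{11}$$
Taking $\mu=\nu$ and using (F1) gives $\mathbb E_\nu w+\mathcal J(\nu)\le(h(\nu)+\epsilon n)/\Lambda$.

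By (8), $w$ satisfies the hypotheses of Lemma 8. Apply Lemmas 8 and 9 with accuracy $\epsilon/\Lambda$, and average (11) over $\mu=\pi_F$. Some component $\mu$ and some $\hat\mu\in\mathcal H$ then satisfy
$$\mathbb E_\mu[-\log\nu]+\Lambda\delta(\mu)+\Lambda\min\{n,\mathsf W^2(\mu,\hat\mu)\}\le h(\nu)+4\epsilon n . \tag{12}$$
We have $-\log\nu\ge\frac n2\log(2\pi t)$ and $h(\nu)\le H(Z)+\frac n2\log(2\pi et)\le\frac n2\log(2\pi t)+n$. Hence both $\delta(\mu)$ and $\mathsf W^2(\mu,\hat\mu)$ are at most $2n/\Lambda$.

*2) Finding a matching input distribution.* Draw $y\sim\mu$, and then draw $x$ from the posterior $Q(x)\nu_{t,x}(y)/\nu(y)$. Let $Q'$ be the law of $x$, let $\mu_x$ be the law of $y$ given $x$, and put $\kappa=\sum_xQ'(x)D(\mu_x\|\nu_{t,x})$. The chain rule, data processing and (F2) give
$$D(\mu\|\nu)=D(Q'\|Q)+\kappa,\qquad D(\mu*\gamma_\tau\|\nu_{t+\tau})\le D(Q'\|Q)+\frac\kappa{1+\alpha\tau}.$$
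Therefore $\kappa\le\delta(\mu)/\alpha\le2n/(\alpha\Lambda)$. This bound does not depend on $\tau$, so the choice of constants is not circular.

Let $Z'\sim Q'V^L$, and let $\nu'$ be the density of $Z'+\sqrt tB$. Convexity and (F2) give $D(\mu\|\nu')\le\kappa$ and $\mathsf W^2(\mu,\nu')\le2\kappa/\alpha$. The gradient bound in (8) also holds for $\nu'$. Thus, for $\Lambda$ large enough,
$$\mathsf W^2(\nu',\hat\mu)\le t_0n,\qquad\mathbb E_\mu\log\nu'\le-h(\nu')+\epsilon n .$$
Combining these findings with (12),
$$D(Q'\|Q)\le D(\mu\|\nu)-D(\mu\|\nu')\le h(\nu)-h(\nu')+5\epsilon n . \tag{13}$$

*3) Removing the Gaussian noise.* Round each block of $|\mathcal Y|$ coordinates to the nearest indicator vector. An incorrectly rounded block contributes at least $1/2$ to the squared distance from the true vector. Rounding $Z'+\sqrt tB$ therefore recovers $Z'$ with at most $\theta L$ errors on average. Fano's inequality gives
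$$h(\nu')\ge H(Z')+\tfrac n2\log(2\pi et)-\epsilon L .$$
Both $Q$ and $Q'$ are supported on the same type class, so the conditional entropies of their outputs agree. Thus (13) yields
$$D(Q'\|Q)+I(Q',V^L)\le I(Q,V^L)+6\epsilon n . \tag{14}$$

The law of $Z'$ is within squared distance $6t_0n$ of $\hat\mu$. Hence a rounded sample $\hat Z$ of $\hat\mu$ can be coupled to $Z'$ with at most $\theta L$ disagreements on average. Let $\Pi$ be the channel that independently replaces each symbol by a uniform one with probability $\theta$, and let $G$ be its output law on input $\hat Z$. By data processing,
$$D(Q'V^L\|G)\le\mathbb E\log\frac1{\Pi(Z'|\hat Z)}\le L\big(H_2(\theta)+\theta\log|\mathcal Y|\big)\le\epsilon L . \tag{15}$$
We let $\mathcal G$ consist of the distributions $G$ obtained in this way from all $\hat\mu\in\mathcal H$. It does not depend on $Q$ or $V$.

*4) Passing to a set.* Put $r(x)=D(V^L_x\|G)$, which lies in $[0,O(L)]$. Adding (14) and (15) gives $D(Q'\|Q)+\mathbb E_{Q'}r\le I(Q,V^L)+7\epsilon n$. By Jensen's inequality,
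$$\sum_xQ(x)e^{-r(x)}\ge e^{-I(Q,V^L)-7\epsilon n}.$$
One of the $O(L)$ sets $S=\{x:\lfloor r(x)\rfloor=j\}$ contributes a $1/O(L)$ fraction of this sum. Write $\mathrm{cost}(S)=-\log Q(S)+I(Q_S,V^L)$. Since $\mathbb E_{Q_S}r=I(Q_S,V^L)+D(Q_SV^L\|G)$, this set satisfies
$$\mathrm{cost}(S)+D(Q_SV^L\|G)\le I(Q,V^L)+8\epsilon n . \tag{16}$$

Finally, let $S_0$ minimize the cost over all sets of positive $Q$-probability, and apply (16) to $Q_{S_0}$ in place of $Q$. We obtain $S\subseteq S_0$ and $G\in\mathcal G$ with
$$\mathrm{cost}(S)+D(Q_SV^L\|G)\le\mathrm{cost}(S_0)+8\epsilon n .$$
Since $\mathrm{cost}(S_0)\le\min\{\mathrm{cost}(S),I(Q,V^L)\}$, both inequalities of Theorem 5 hold with $8\epsilon|\mathcal Y|$ in place of $\epsilon$. Rescaling $\epsilon$ completes the proof. ∎
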